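# A short proof that relatively Anosov representations with almost homogeneous cusps are uniform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhu and Zimmer proved that a relatively Anosov representation of a geometrically finite rank-one group with almost homogeneous cusps is uniformly Anosov relative to the convex hull of the limit set. We give a short elementary proof. Across a complete cusp excursion, the volumes of the two limit planes change as much as the norms allow, up to a bounded factor. They must therefore do so on every part of the excursion, and this forces contraction. The observation replaces the rescaling analysis of the limit map in the original proof, and it gives the exact contraction rate in each cusp.

## 1. The theorem

Let $X$ be a negatively curved symmetric space with base point $o$, and let $G$ be a connected finite cover of $\operatorname{Isom}_0(X)$. Let $\Gamma\le G$ be geometrically finite, with limit set $\Lambda$, and let $\mathcal C\subset X$ be the convex hull of $\Lambda$. Let $\mathcal P$ be a set of representatives of the conjugacy classes of maximal parabolic subgroups of $\Gamma$.

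Write $\mathcal G$ for the space of unit-speed geodesic lines in $\mathcal C$. These are the lines $\sigma$ whose endpoints $\sigma^\pm$ lie in $\Lambda$. We assume $\mathcal G\neq\varnothing$, since otherwise there is nothing to prove.

Let $\mathbb K=\mathbb R$ or $\mathbb C$, and let $1\le k<d$. A representation $\rho:\Gamma\to \mathrm{SL}(d,\mathbb K)$ is *$\mathsf P_k$-Anosov relative to $\mathcal P$* if there is a continuous $\rho$-equivariant map
$$(\xi^k,\xi^{d-k}):\Lambda\to \mathrm{Gr}_k(\mathbb K^d)\times \mathrm{Gr}_{d-k}(\mathbb K^d)$$
with two properties.

- **(T)** If $x\ne y$, then $\xi^k(x)\oplus\xi^{d-k}(y)=\mathbb K^d$.
- **(D)** If $\gamma_n o\to x\in\Lambda$ and $\gamma_n^{-1}o\to y\in\Lambda$, then $\rho(\gamma_n)V\to\xi^k(x)$ for every $k$-plane $V$ transverse to $\xi^{d-k}(y)$.

It has *almost homogeneous cusps* if, for each $P\in\mathcal P$, there is a Lie group representation $\tau_P:G\to\mathrm{SL}(d,\mathbb K)$ such that
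$$\{\tau_P(g)\rho(g)^{-1}:g\in P\}\ \text{ is relatively compact in }\mathrm{SL}(d,\mathbb K).\tag{H}$$
The formulation in which $\Gamma\le\operatorname{Isom}_0(X)$ and the $\tau_P$ are defined on a finite cover reduces to this one: replace $\Gamma$ by its preimage in the identity component of the cover.

Let $\mathcal M$ be the space of norms on $\mathbb K^d$ that come from inner products. The group $\mathrm{GL}(d,\mathbb K)$ acts on it by $(gN)(Y)=N(g^{-1}Y)$ and preserves the metric
$$\operatorname{dist}(N,N')=\max_{Y\ne0}\left|\log\frac{N(Y)}{N'(Y)}\right|.$$
Given a map $p\mapsto N_p$ from $X$ to $\mathcal M$ and a line $\sigma\in\mathcal G$, abbreviate $N_t=N_{\sigma(t)}$. For $s\le t$, put
$$\kappa_\sigma(s,t)=\max_{\substack{0\ne Y\in\xi^k(\sigma^+)\\ 0\ne Z\in\xi^{d-k}(\sigma^-)}}\ \log\left(\frac{N_t(Y)}{N_s(Y)}\cdot\frac{N_s(Z)}{N_t(Z)}\right).$$

**Theorem** (Zhu–Zimmer [ZZ2, §1.2.1 and Theorem 6.1]). *Suppose that $\rho$ is $\mathsf P_k$-Anosov relative to $\mathcal P$ and has almost homogeneous cusps. Then there is a continuous $\rho$-equivariant map $N:X\to\mathcal M$ with the following properties.*

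*(a) For each $r>0$, the quantity $\operatorname{dist}(N_p,N_q)$ is bounded over all points $p,q$ on lines of $\mathcal G$ with $d_X(p,q)\le r$.*

*(b) There are $A,c>0$ such that $\kappa_\sigma(s,t)\le A-c(t-s)$ for all $\sigma\in\mathcal G$ and $s\le t$.*

*In particular, $\rho$ is uniformly $\mathsf P_k$-Anosov relative to $\mathcal C$.*

The last sentence only restates (a) and (b). Property (a) says that $\sigma\mapsto N_{\sigma(0)}$ is a locally uniform metric on the flat bundle $\Gamma\backslash(\mathcal G\times\mathbb K^d)$. The operator norms of any $f\in\operatorname{Hom}(\xi^{d-k}(\sigma^-),\xi^k(\sigma^+))$ satisfy $\|f\|_t\le e^{\kappa_\sigma(0,t)}\|f\|_0$. So (b) gives exponential contraction on the Hom bundle. These are the two requirements in the definition of uniformly Anosov.

### Previous work

For Fuchsian groups, the result goes back to the canonical norms of Canary, Zhang and Zimmer [CZZ]; see also Filip's adapted metrics [F]. Uniformly Anosov representations essentially coincide with the relatively Morse representations of Kapovich and Leeb [KL], as shown in [ZZ1, §11]. Kim, Oh and Pan [KOP, Proposition 3.8] construct Morse embeddings for Zariski dense relatively Borel Anosov representations of Fuchsian groups. Wang [W] shows that a general relatively Anosov group need not be relatively Morse.

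The only proof of the full theorem that I know is the original one [ZZ2, §§4–6], which extends the method of [CZZ]. It has five steps.

1. Construct a limit map $\zeta$ for $\tau=\tau_P$, and prove that it is transverse, dynamics preserving and contracting.
2. Prove that the rescalings $\tau(\gamma)^{-n}\circ\xi\circ\gamma^n$ at the cusp converge to $\zeta$.
3. Construct norms in the cusp, by showing that $\rho(P)$ preserves the weight flag of $\tau$ and by describing the cusp in group coordinates.
4. Transfer contraction from $\zeta$ to $\xi$ in a smaller horoball, by a further limiting argument.
5. Combine this with an estimate between returns to the thick part.

### What is new

We keep two ideas from [CZZ, ZZ2]: the norms in a cusp are modelled on $\tau_P$, and geodesics are cut at their visits to the thick part.

Steps 1, 2 and 4 disappear. They are replaced by a single additivity relation, (7) below, which shows that the estimate between thick points already controls the cusps. Step 3 is reduced to the monotonicity of $t\mapsto e^{\lambda t}$ and one averaging formula. We never construct a limit map for $\tau_P$, and we use no result from the theory of Anosov or Morse representations.

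The proof also yields the exact contraction rate throughout each horoball; see (8). The estimate in [ZZ2, §5] is an upper bound with half that rate, in a smaller horoball.

## 2. Classical background

Throughout, $O(1)$ denotes a quantity bounded in terms of the fixed data only.

**Geometric finiteness** ([B1], [B2, §6]). There is a $\Gamma$-invariant, locally finite family of disjoint closed horoballs, one centred at each parabolic point, such that $\Gamma$ acts cocompactly on the complement in $\mathcal C$ of their interiors. We call the points of this complement *thick*.

The family consists of the translates of finitely many horoballs $H_P$, $P\in\mathcal P$, where $H_P$ has stabilizer $P$. Only finitely many translates of $H_P$ meet a compact fundamental set for the thick part. Hence $P$ acts cocompactly on $\mathcal C\cap\partial H_P$.

Call $\sigma\in\mathcal G$ *generic* if neither endpoint is parabolic. Generic lines are dense in $\mathcal G$, because there are only countably many parabolic points, and $\Lambda$ is perfect if there are any. If a generic line meets a horoball of the family, the intersection is a compact segment with thick endpoints. We call this segment an *excursion*.

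**Singular values.** Any $N,N'\in\mathcal M$ have a common orthogonal basis $(e_i)$. Let
$$\ell_1(N,N')\ge\dots\ge\ell_d(N,N')$$
be the numbers $\log(N(e_i)/N'(e_i))$. By the min–max principle, each $\ell_i$ is $1$-Lipschitz in each argument. Also $\ell_i(N',N)=-\ell_{d+1-i}(N,N')$.

If $E=|\cdot|$ is the standard norm, then $\ell_i(E,gE)=\log\mu_i(g)$, where $\mu_i(g)$ is the $i$-th singular value of $g$. We use the same letter for a norm and for the norms it induces on exterior powers. Then
$$\max_{0\ne v\in\wedge^j\mathbb K^d}\log\frac{N(v)}{N'(v)}=(\ell_1+\dots+\ell_j)(N,N').\tag{1}$$

**Homogeneous norms.** Let $\tau:G\to\mathrm{SL}(d,\mathbb K)$ be a representation, and let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition at $o$. By Weyl's unitary trick (or [M]), there is a norm $F_o\in\mathcal M$ for which $d\tau(\mathfrak k)$ is skew-adjoint and $d\tau(\mathfrak p)$ is self-adjoint. The stabilizer of $o$ is connected, so $F_{ho}=\tau(h)F_o$ defines a $\tau$-equivariant map $F:X\to\mathcal M$.

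Choose $a\in\mathfrak p$ such that $t\mapsto\exp(ta)o$ has unit speed. Let $\lambda_1\ge\dots\ge\lambda_d$ be the eigenvalues of $d\tau(a)$. Since $X$ has rank one, every unit-speed line has the form $\sigma(t)=h\exp(ta)o$. So each line has a basis $(e_i)$ of $\mathbb K^d$ such that
$$(e^{\lambda_it}e_i)_{i=1}^d\ \text{ is orthonormal for }F_{\sigma(t)},\ \text{ for all }t.\tag{2}$$
In particular,
$$\ell_i(F_p,F_q)=\lambda_i\,d_X(p,q),\tag{3}$$
and $F$ is Lipschitz. We write $F^P$ and $\lambda_i^P$ for these objects when $\tau=\tau_P$.

## 3. The norms

**Lemma 1.** *There is $D$ such that*
$$\operatorname{dist}\big(\rho(g)^{-1}F^P_{gp},\,F^P_p\big)\le D$$
*for all $P\in\mathcal P$, all $g\in P$, and all $p\in H_P$ lying on a generic line.*

*Proof.* Fix $P$, put $F=F^P$, and write $\approx$ for "at distance $O(1)$". Applying (H) to $g^{-1}$ gives $\rho(g)F_o\approx F_{go}$ for all $g\in P$.

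Suppose first that $p\in\mathcal C\cap\partial H_P$. Choose $h\in P$ with $d_X(p,ho)=O(1)$. Then
$$\rho(g)F_p\approx\rho(g)F_{ho}\approx\rho(gh)F_o\approx F_{gho}\approx F_{gp}.$$
So the required bound holds, with some constant $D_0$, at both ends of every excursion in $H_P$.

Put $u=\rho(g)^{-1}\tau_P(g)$. The distance in the statement equals
$$\operatorname{dist}(uF_p,F_p)=\log\max\big(\|u\|_{F_p},\|u^{-1}\|_{F_p}\big).$$
Let $p=\sigma(t)$ move along an excursion. In the orthonormal basis (2), the entries of $u$ have the form $u_{ij}e^{(\lambda_j-\lambda_i)t}$. Their moduli are monotone in $t$ and are at most $e^{D_0}$ at both ends. They are therefore at most $e^{D_0}$ throughout. The same applies to $u^{-1}$, so $D=D_0+\log d$ works. ∎

We now define $N$ by averaging. For each $P$, choose representatives $\alpha$ of the cosets in $\Gamma/P$, and set
$$f_{\alpha p}=\rho(\alpha)F^P_p\qquad(p\in H_P).$$
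This defines a continuous map on the union of the horoballs, which is closed. Since $\mathcal M$ is homeomorphic to a Euclidean space, Tietze's theorem extends it to a continuous map $f:X\to\mathcal M$.

Choose a continuous function $\chi\ge0$ on $X$ such that $\sum_{\gamma\in\Gamma}\chi(\gamma p)=1$, the sum being locally finite. For example, divide $\max\{0,\,1+d_X(p,\Gamma o)-d_X(p,o)\}$ by the sum of its $\Gamma$-translates. Define
$$N_p(Y)^2=\sum_{\gamma\in\Gamma}\chi(\gamma p)\,f_{\gamma p}\big(\rho(\gamma)Y\big)^2 .$$
Then $N:X\to\mathcal M$ is continuous and $\rho$-equivariant.

Let $p\in H_P$ lie on a generic line. Write $\gamma=\alpha g$, with $\alpha$ a chosen representative and $g\in P$. The norm in the $\gamma$-th term is $\rho(\gamma)^{-1}f_{\gamma p}=\rho(g)^{-1}F^P_{gp}$. By Lemma 1 it lies between $e^{-D}F_p^P$ and $e^DF_p^P$. The same then holds for the average, so
$$\operatorname{dist}(N_p,F^P_p)\le D.\tag{4}$$

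**Proof of (a).** By density and continuity, we may assume that $p$ and $q$ lie on generic lines, at the cost of replacing $r$ by $r+1$.

If the segment $[p,q]\subset\mathcal C$ contains a thick point, an element of $\Gamma$ moves it into a compact set depending only on $r$. Continuity of $N$ gives the bound. Otherwise $[p,q]$ lies in a single horoball, which we may translate to some $H_P$. Then (3) and (4) give the bound. ∎

## 4. Contraction

Let $V$ be a $j$-plane and let $v$ span $\wedge^jV$. For $N,N'\in\mathcal M$, define the *defect*
$$\delta_V(N,N')=(\ell_1+\dots+\ell_j)(N,N')-\log\frac{N(v)}{N'(v)} .$$
It measures how far the volume of $V$ is from shrinking as much as possible. By (1) it is nonnegative. It vanishes when $N=N'$, and it is $2j$-Lipschitz in each norm.

**Lemma 2.** *Every nonzero $Y\in V$ satisfies*
$$\log\frac{N(Y)}{N'(Y)}\ge\ell_j(N,N')-\delta_V(N,N').$$

*Proof.* Extend $Y$ to an $N'$-orthogonal basis of $V$. Let $w$ be the wedge of the other $j-1$ vectors, and take $v=Y\wedge w$. Then $N'(v)=N'(Y)N'(w)$ and $N(v)\le N(Y)N(w)$. Applying (1) to $w$ gives
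$$\log\frac{N(v)}{N'(v)}\le\log\frac{N(Y)}{N'(Y)}+(\ell_1+\dots+\ell_{j-1})(N,N').\qquad∎$$

Return to the map $N$ of Section 3. For $\sigma\in\mathcal G$ and $s\le t$, put
$$\delta_\sigma(s,t)=\delta_{\xi^k(\sigma^+)}(N_s,N_t)+\delta_{\xi^{d-k}(\sigma^-)}(N_t,N_s),$$
$$\operatorname{gap}_\sigma(s,t)=(\ell_k-\ell_{k+1})(N_s,N_t).$$
Both quantities are nonnegative and $\Gamma$-invariant. Apply Lemma 2 to each of the two planes, and use $\ell_{d-k}(N_t,N_s)=-\ell_{k+1}(N_s,N_t)$. Adding the two inequalities gives
$$\kappa_\sigma(s,t)\le\delta_\sigma(s,t)-\operatorname{gap}_\sigma(s,t).\tag{5}$$

The next lemma is a form of the familiar comparison between the Iwasawa cocycle and the Cartan projection (compare [Q] and [ZZ1, Lemma 9.4]). We prove it from the definitions.

**Lemma 3.** *Over all $\sigma\in\mathcal G$ and $s\le t$ with $\sigma(s)$ and $\sigma(t)$ thick, $\delta_\sigma(s,t)$ is bounded, and $\operatorname{gap}_\sigma(s,t)\to\infty$ uniformly as $t-s\to\infty$.*

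*Proof.* By (a), the defect is bounded on segments of bounded length. So consider segments $\sigma_n|_{[0,t_n]}$ with thick endpoints and $t_n\to\infty$. It suffices to find a subsequence along which the defect is bounded and the gap tends to infinity. We pass to subsequences freely.

After translating by $\Gamma$, we may assume $\sigma_n\to\sigma$ in $\mathcal G$. We may also choose $\gamma_n\in\Gamma$ such that the lines $\eta_n=\gamma_n^{-1}\sigma_n(\,\cdot+t_n)$ converge to some $\eta\in\mathcal G$. The points $\gamma_no$ and $\gamma_n^{-1}o$ stay at bounded distance from $\sigma_n(t_n)$ and $\eta_n(-t_n)$ respectively. Hence
$$\gamma_no\to\sigma^+,\qquad\gamma_n^{-1}o\to\eta^-.$$
Put $g_n=\rho(\gamma_n)$. The norms at the two ends of the $n$-th segment stay at bounded distance from $E$ and $g_nE$. So we may compute the defect and the gap with the pair $(E,g_nE)$.

*The gap.* Since $\det g_n=1$, we have
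$$m_n:=\|\wedge^kg_n\|=\|\wedge^{d-k}g_n^{-1}\|.$$
We may assume that $m_n^{-1}\wedge^kg_n$ converges to an operator $S$ of norm one.

By (D), $Sv\in\wedge^k\xi^k(\sigma^+)$ whenever $v$ represents a $k$-plane transverse to $\xi^{d-k}(\eta^-)$. Such planes are dense in the Grassmannian, so these vectors $v$ span $\wedge^k\mathbb K^d$. Thus $S$ has rank one, with image $\wedge^k\xi^k(\sigma^+)$.

The second singular value of $m_n^{-1}\wedge^kg_n$ therefore tends to $0$. This singular value is $\mu_{k+1}(g_n)/\mu_k(g_n)$, so the gap tends to infinity.

*The defect.* Choose unit vectors $y_n\in\wedge^k\xi^k(\eta_n^+)$ and $z_n\in\wedge^{d-k}\xi^{d-k}(\sigma_n^-)$. By equivariance, $g_ny_n$ spans $\wedge^k\xi^k(\sigma_n^+)$, and
$$g_n^{-1}z_n=\beta_nm_nw_n$$
for some $\beta_n\in(0,1]$ and some unit vector $w_n\in\wedge^{d-k}\xi^{d-k}(\eta_n^-)$. The two terms of the defect are
$$-\log\big(|g_ny_n|/m_n\big)\qquad\text{and}\qquad-\log\beta_n .$$
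Pass to limits $y,z,w,\beta$ of $y_n,z_n,w_n,\beta_n$. We must show that $Sy\ne0$ and $\beta\ne0$.

Since $\det g_n=1$, we have $g_nv\wedge z_n=v\wedge g_n^{-1}z_n$ for every $v\in\wedge^k\mathbb K^d$. Dividing by $m_n$ and taking limits gives
$$Sv\wedge z=\beta\,v\wedge w .$$
By (T) for the endpoints of $\sigma$, the left side is nonzero whenever $Sv\ne0$. So $\beta\ne0$. By (T) for the endpoints of $\eta$, the right side is then nonzero for $v=y$. So $Sy\ne0$. ∎

We now come to the main point: the same conclusion holds inside the cusps.

**Lemma 4.** *Over all generic $\sigma$ and $s\le t$ with $\sigma([s,t])$ contained in a horoball of the family, $\delta_\sigma(s,t)$ is bounded, and $\operatorname{gap}_\sigma(s,t)\to\infty$ uniformly as $t-s\to\infty$.*

*Proof.* We may assume that the horoball is $H_P$. Let $\sigma([s_0,t_0])$ be the excursion containing the segment. By (3) and (4),
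$$\ell_i(N_{s'},N_{t'})=\lambda^P_i\,(t'-s')+O(1)\qquad(s_0\le s'\le t'\le t_0).\tag{6}$$
So the singular value terms in $\delta_\sigma$ are additive along the excursion, up to $O(1)$. The volume terms are exactly additive, since they telescope. Hence
$$\delta_\sigma(s_0,s)+\delta_\sigma(s,t)+\delta_\sigma(t,t_0)=\delta_\sigma(s_0,t_0)+O(1).\tag{7}$$
The right side is bounded by Lemma 3, and all three terms on the left are nonnegative. Therefore $\delta_\sigma(s,t)$ is bounded.

By (6), we have $\operatorname{gap}_\sigma(s,t)=(\lambda^P_k-\lambda^P_{k+1})(t-s)+O(1)$. There are arbitrarily long excursions in $H_P$, as one sees by approximating a line of $\mathcal G$ that ends at the centre of $H_P$ by generic lines. Their gaps tend to infinity by Lemma 3. Thus $\lambda^P_k>\lambda^P_{k+1}$, which completes the proof. ∎

**Proof of (b).** Since $\kappa_\sigma(s,t)$ is continuous in $\sigma$, we may assume that $\sigma$ is generic. Call a segment of a generic line *basic* if its endpoints are thick or if it lies in a horoball of the family. By Lemmas 3 and 4, there are $B,T>0$ such that

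- every basic segment has defect at most $B$;
- every basic segment of length at least $T$ has gap at least $3B+1$.

Every segment of $\sigma$ is a concatenation of at most three basic segments. Indeed, if it has no thick point, it lies in one horoball. Otherwise, cut it at its first and last thick points.

By its definition, $\kappa_\sigma$ is subadditive under concatenation. So (5) gives $\kappa_\sigma\le3B$ on every segment. On a segment of length $3T$, one of the pieces has length at least $T$, and (5) gives $\kappa_\sigma\le-1$. Dividing $[s,t]$ into intervals of length $3T$ and a remainder, we obtain
$$\kappa_\sigma(s,t)\le3B-\Big\lfloor\frac{t-s}{3T}\Big\rfloor\le3B+1-\frac{t-s}{3T}.$$
This proves (b), and with it the theorem. ∎

**The exact rate in a cusp.** The min–max principle gives $\kappa_\sigma\ge-\operatorname{gap}_\sigma$. Combining this with (5), (6) and Lemma 4 yields
$$\kappa_\sigma(s,t)=-(\lambda_k^P-\lambda_{k+1}^P)(t-s)+O(1)\tag{8}$$
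for segments of generic lines in $H_P$. By continuity, (8) holds for every $\sigma\in\mathcal G$ with $\sigma([s,t])$ in the interior of $H_P$.
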